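\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{subsection}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\aff{\operatorname{aff}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\lto{\longrightarrow}

\title[Numerical dimension and log homogeneous varieties]
{Numerical dimension and Dolbeault \\
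cohomology of log homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a complete nonsingular complex variety, and $D$ a simple
normal crossing divisor whose logarithmic tangent bundle is globally
generated. For each nef line bundle $L$, Brion found an explicit
integer $c$ such that
$H^i\big(X, L^{-1} \otimes \Omega_X^j(\log D)\big) = 0$ when
$i < j - c$. We give a short proof of this theorem and of its
consequence for ordinary Dolbeault cohomology. It applies the
Kawamata--Viehweg theorem on a projective bundle over $X$, and uses
nothing from the theory of spherical or toric varieties.
\end{abstract}

\maketitle

\section*{Introduction}

On a flag variety $X$, the Dolbeault cohomology of a nef line bundle
$L$ lies on one side of the diagonal: by a theorem of Broer,
$H^i(X, L \otimes \Omega_X^j) = 0$ for $i > j$ (see
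\cite{Bro93,Bro97}). Brion extended this in \cite{Bri09} to log
homogeneous varieties, the pairs $(X,D)$ for which $T_X(-\log D)$ is
globally generated. Besides flag varieties, these include abelian
varieties, complete nonsingular toric varieties and wonderful
varieties.

\medskip

His main theorem, \cite[Thm.~3.4.3]{Bri09}, says that
$H^i\big(X, L^{-1} \otimes \Omega_X^j(\log D)\big)$
\emph{vanishes for $L$ nef and $i < j - c$, where}
$$
c = r(Y) - \kappa_f(L\vert_Y) + \dim K(L).
$$
The first two terms are attached to a fibre $Y$ of the Albanese
morphism, and $K(L)$ is a subgroup of the Albanese variety; the
definitions are in Subsec.~\ref{subsec:alb}. He deduces in
\cite[Thm.~3.4.5]{Bri09} that
$H^i(X, L \otimes \Omega_X^j)$ \emph{vanishes for $L$ nef and
$i > j + q + r$, and for $L$ ample and $i > j$}, where $q$ is the
irregularity of $X$ and $r$ its rank. The purpose of this article is
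to give a simpler proof of both statements in full generality
(Theorems \ref{thm:brion} and \ref{thm:dol}).

\medskip

The original proof is the only one known to us. It starts from the
bundle $R_X \subset X \times \fg$ of isotropy Lie subalgebras of the
acting group $G$. For $G$ linear, it shows that the components of the
general fibres of $f : R_X \to \fg$ are toric. This step, and the
global generation of nef line bundles, depend on the theorem that $X$
is spherical. Koll\'ar's torsion-freeness theorem is then combined
with a vanishing theorem of Fujino on these fibres. Non-linear groups
need a second argument, which splits the logarithmic tangent bundle
and the nef cone along the Albanese fibration, and uses the cohomology
of line bundles on abelian varieties.

\medskip

We work instead on the projective completion $P$ of $R_X$, and compute
no cohomology along the fibres of $f$ or of the Albanese morphism. The
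line bundle $L \otimes O_P(1)$ on $P$ is nef; let $\delta(L)$ be the
difference between $\dim(P)$ and its numerical dimension. The
Kawamata--Viehweg theorem and a Koszul resolution give the desired
vanishing for $i < j - \delta(L)$, whether or not $G$ is linear
(Theorem \ref{thm:main}). What remains is to show that certain
products of divisor classes are non-zero. If $X$ is a flag variety,
the top self-intersection of $O_P(1)$ is the Euler number of $X$, so
that $\delta(L) = 0$. In general, the same computation over a flag
variety contained in a closed stratum gives $\delta(L) \leq q + r$
(Proposition \ref{prop:rank}). For the bound $\delta(L) \leq c$
(Proposition \ref{prop:alb}), we restrict to a general fibre of $f$,
whose structure is irrelevant, and account for the Albanese variety by
contracting a Chern class with vector fields (Proposition
\ref{prop:contr}).

\medskip

Several ingredients come from earlier work. The bundle $R_X$, the
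formula for its canonical sheaf and the final induction by residues
are taken from \cite{Bri09}, where $P$ also occurs, in a study of
rational singularities. The use of the Koszul complex goes back to
Broer; see also \cite[Chap.~5]{We03}. The passage from $P$ to
symmetric powers is the usual proof of Griffiths' vanishing theorem
(see \cite[Sec.~7.3]{La04}), and a version with numerical dimension is
recorded in \cite[Cor.~4.3]{Zh26}. For ample $L$, the logarithmic
statement is also an instance of the theorem of Le Potier and Sommese
on exterior powers (see \cite[Sec.~7.3]{La04} again). Contraction with
vector fields on Dolbeault cohomology is a classical tool, used for
example by Carrell and Lieberman in \cite{CL73}. Finally,
$\delta(L)$ can be read off from the Chern classes of $L$ and
$T_X(-\log D)$; the vanishing of the latter in high degrees was
studied by Kiritchenko, and by Brion and Kausz (see
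\cite{Ki06,BK05}). No result of \cite{Bri09} is assumed below.

\bigskip

\noindent
{\bf Notation.}
Varieties are irreducible and defined over $\bC$. Statement numbers in
\cite{Bri09} refer to the arXiv version.

A \emph{pair} $(X,D)$ consists of a complete nonsingular variety $X$
of dimension $n$ and a simple normal crossing divisor $D$. Its
\emph{rank} $\rk(X)$ is the largest number of components of $D$ with a
common point, that is, the largest codimension of a stratum.

The letter $G$ denotes a connected algebraic group, with Lie algebra
$\fg$ and dimension $d$. Its largest connected affine subgroup, which
is normal, is denoted by $G_{\aff}$. A pair is \emph{homogeneous under
$G$} if $G$ acts on $X$, preserves $D$, and $\fg$ generates
$\cT_X(-\log D)$. The action need not be faithful. Whenever
$\cT_X(-\log D)$ is globally generated, one may take
$G = \Aut^0(X,D)$.

Chern classes on a complete nonsingular variety $Z$ are taken in the
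algebra $H^{\bullet}(Z,\Omega_Z^{\bullet})$, which is
$H^{\bullet}(Z,\bC)$ if $Z$ is projective. A \emph{projective model}
of $Z$ is a birational morphism $u : Z' \to Z$ with $Z'$ nonsingular
and projective. Such models exist and satisfy $Ru_*\cO_{Z'} = \cO_Z$.
Also, $u^*$ is injective on $H^{\bullet}(Z,\Omega_Z^{\bullet})$, by
Serre duality.

\section{Numerical dimension of nef invertible sheaves}

\subsection{Basic properties}

Let $\cN$ be a nef invertible sheaf on a complete nonsingular variety
$Z$. Its \emph{numerical dimension} is
$$
\nu(\cN) := \max\{ m \geq 0 ~\vert~ c_1(\cN)^m \neq 0 \}.
$$
We use two standard results: the Kodaira--Iitaka dimension satisfies
$\kappa(\cN) \leq \nu(\cN)$, and the \emph{Kawamata--Viehweg theorem}
asserts that
\begin{equation}\label{eqn:kv}
H^i(Z, \omega_Z \otimes \cN) = 0 \qquad
\big(i > \dim(Z) - \nu(\cN)\big).
\end{equation}
For projective $Z$, see \cite{Ka82,Vi82} and
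\cite[Sec.~6, esp.~(6.12)]{Dem96}. The complete case follows, since
$\kappa(\cN)$, $\nu(\cN)$ and the Serre dual groups
$H^{\bullet}(Z,\cN^{-1})$ are unchanged on a projective model.

\begin{lemma}\label{lem:nef}
Let $\cL$, $\cM$ be nef invertible sheaves on $Z$, with first Chern
classes $\lambda$, $\mu$.

\smallskip

\noindent
{\rm (i)} For every $k \geq 1$, we have
$\nu(\cL \otimes \cM^k) =
\max\{a + b ~\vert~ \lambda^a \mu^b \neq 0\}$.

\smallskip

\noindent
{\rm (ii)} Suppose that $\cM = \pi^*\cO(1)$ for a morphism $\pi$ from
$Z$ to a projective space, and let $F$ be a component of a general
fibre of $Z \to \pi(Z)$. Then $\lambda^a \mu^b \neq 0$ for
$a = \nu(\cL\vert_F)$ and $b = \dim \pi(Z)$.
\end{lemma}

\begin{proof}
A projective model of $Z$ induces one of $F$, so we may assume that
$Z$ carries an ample class $\zeta$. If $\gamma$ is a product of $m$
nef classes, then $\int_Z \gamma \, \zeta^{\dim(Z) - m} \geq 0$, with
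equality only if $\gamma = 0$. Indeed, $\gamma$ is a limit of classes
of products of K\"ahler forms, and the masses of these positive forms
tend to that integral. Now (i) follows by expanding the powers of
$\lambda + k\mu$.

In (ii), $\mu^b$ is a positive multiple of the class of a general
fibre. Each component of that fibre contributes a non-negative amount
to $\int_Z \lambda^a \mu^b \zeta^{\dim(F) - a}$, and the contribution
of $F$ is positive.
\end{proof}

\subsection{Contraction with vector fields}

Suppose now that $G$ acts on $Z$ with a dense orbit, and let
$\beta : Z \to A$ be the Albanese morphism. Recall that $\beta^*$
identifies $H^1(A,\cO_A)$ with $H^1(Z,\cO_Z)$. The group $G$ acts on
$A$ by translations, through a homomorphism $G \to A$ which is
surjective because $\beta(Z)$ generates $A$. For an invertible sheaf
$\cN$ on $Z$, consider the closed subgroup
$$
G_{\cN} := \{ g \in G ~\vert~ g^*\cN \cong \cN \}.
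$$

\begin{proposition}\label{prop:contr}
If $\cN$ is nef and $F$ is a component of a fibre of $\beta$, then
$\nu(\cN) \geq \nu(\cN\vert_F) + \dim(G/G_{\cN})$.
\end{proposition}

\begin{proof}
Put $\eta := c_1(\cN)$, $a := \nu(\cN\vert_F)$ and
$s := \dim(G/G_{\cN})$. Contraction with a vector field $\xi \in \fg$
anticommutes with $\bar\partial$. It therefore induces an odd
derivation $\iota_{\xi}$ of $H^{\bullet}(Z,\Omega_Z^{\bullet})$, which
maps $H^i(Z,\Omega_Z^j)$ to $H^i(Z,\Omega_Z^{j-1})$ and so kills
$H^1(Z,\cO_Z)$.

Let $u_{kl}$ be transition functions for $\cN$. The differential at
the identity of the orbit map $G \to \Pic(Z)$, $g \mapsto g^*\cN$,
sends $\xi$ to the class in $H^1(Z,\cO_Z)$ of the cocycle
$\xi(u_{kl})/u_{kl}$. Up to a normalising constant, this class is
$\iota_{\xi}\eta$. As the orbit has dimension $s$, there exist
$\xi_1,\ldots,\xi_s \in \fg$ such that the classes
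$\theta_k := \iota_{\xi_k}\eta$ are linearly independent. The Leibniz
rule gives
\begin{equation}\label{eqn:leibniz}
\iota_{\xi_1} \cdots \iota_{\xi_s} (\eta^{a+s}) =
\pm \frac{(a+s)!}{a!} \, \theta_1 \cdots \theta_s \, \eta^a .
\end{equation}

Let $\mu$ be the pull-back of a very ample class on $A$. Since $G$
fixes $\eta$ and permutes the fibres of $\beta$ transitively, Lemma
\ref{lem:nef}(ii) applies to $F$ and yields
$\eta^a \mu^{\dim(A)} \neq 0$. On the other hand,
$H^{\bullet}(A,\Omega_A^{\bullet})$ is the exterior algebra on
$H^1(A,\cO_A) \oplus H^0(A,\Omega_A^1)$, so that
$\theta_1 \cdots \theta_s$ divides $\mu^{\dim(A)}$. Hence the
right-hand side of (\ref{eqn:leibniz}) is non-zero, and
$\eta^{a+s} \neq 0$.
\end{proof}

\section{The completed bundle of isotropy Lie subalgebras}

\subsection{The defect of a nef invertible sheaf}

From now on, $(X,D)$ is a pair, homogeneous under $G$, and $\cL$ is a
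nef invertible sheaf on $X$. Define a locally free sheaf $\cR_X$ of
rank $d - n$ by the exact sequence
\begin{equation}\label{eqn:exa}
0 \lto \cR_X \lto \cO_X \otimes_{\bC} \fg \lto \cT_X(-\log D) \lto 0.
\end{equation}
Let $R_X \subset X \times \fg$ be its total space, and
$f : R_X \to \fg$ the projection. Let
$$
P \subset X \times \bP(\fg \oplus \bC)
$$
be the bundle of lines in $\cR_X \oplus \cO_X$, with projections
$p : P \to X$ and $\bar f : P \to \bP(\fg \oplus \bC)$. Then $P$ is a
complete nonsingular variety of dimension $d$, and $f$ is the
restriction of $\bar f$ over the open subset $\fg$. The tautological
sheaf $\cO_P(1) = \bar f^*\cO(1)$ is globally generated. We write
$$
\lambda := c_1(p^*\cL), \qquad h := c_1\big(\cO_P(1)\big),
$$
and define the \emph{defect} of $\cL$ as
$$
\delta(\cL) := d - \max\{a + b ~\vert~ \lambda^a h^b \neq 0\}.
$$
By Lemma \ref{lem:nef}(i),
\begin{equation}\label{eqn:nu}
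\nu\big(p^*\cL \otimes \cO_P(k)\big) = d - \delta(\cL)
\qquad (k \geq 1).
\end{equation}

The push-forwards of the powers of $h$ are the Segre classes of
$\cR_X \oplus \cO_X$, and the total Segre class is inverse to the
total Chern class (see \cite[Sec.~3.1, 3.2]{Ful98}). Thus,
(\ref{eqn:exa}) gives
\begin{equation}\label{eqn:segre}
p_*(h^{d-n+k}) = c_k\big(\cT_X(-\log D)\big),
\end{equation}
and likewise over any nonsingular closed subvariety of $X$.

\subsection{A bound from the closed strata}

\begin{proposition}\label{prop:rank}
We have $\delta(\cL) \leq \dim(G/G_{\aff}) + \rk(X)$. If $\cL$ is
ample, then $\delta(\cL) = 0$.
\end{proposition}

\begin{proof}
For $\cL$ ample,
$\int_P \lambda^n h^{d-n} = \int_X c_1(\cL)^n > 0$, which proves the
second assertion.

For the first, put $r := \rk(X)$ and let $Z$ be a connected component
of a non-empty intersection of $r$ components of $D$. Then $Z$ is
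$G$-stable and meets no other component of $D$. Restricting vector
fields gives an exact sequence
$$
0 \lto \cO_Z^{\oplus r} \lto \cT_X(-\log D)\vert_Z \lto \cT_Z \lto 0.
$$
Here the kernel is trivialised by the fields
$t_k \, \partial/\partial t_k$, where $t_1,\ldots,t_r$ are local
equations of the $r$ components; along $Z$, these sections do not
depend on the coordinates. In particular, $\fg$ generates $\cT_Z$, so
$Z$ is a single orbit $G/Q$.

Let $W$ be a fibre of $G/Q \to G/G_{\aff}Q$. It is a complete orbit of
$G_{\aff}$, that is, a flag variety, of dimension
$w \geq n - r - \dim(G/G_{\aff})$. Being a fibre, $W$ has trivial
normal bundle in $Z$. Therefore $\cT_X(-\log D)\vert_W$ and $\cT_W$
have the same Chern classes, and (\ref{eqn:segre}) yields
$$
\int_{p^{-1}(W)} h^{d-n+w} = \int_W c_w(\cT_W).
$$
The right-hand side is the Euler number of $W$, which is the number of
its Schubert cells. So $h^{d-n+w} \neq 0$, and
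$\delta(\cL) \leq n - w$.
\end{proof}

\subsection{A bound from the Albanese fibration}
\label{subsec:alb}

In this subsection, $G$ acts faithfully. Let $\alpha : X \to A$ be the
Albanese morphism, $q := \dim(A)$, and $Y$ a fibre of $\alpha$. We
recall from \cite[Prop.~2.2.1, 2.4.1]{Bri07} the elementary facts
needed to define the constant $c$. The homomorphism $G \to A$ is
surjective and its kernel has neutral component $G_{\aff}$, so that
\begin{equation}\label{eqn:q}
q = \dim(G/G_{\aff}).
\end{equation}
The fibre $Y$ is a nonsingular variety, and $(Y,D\vert_Y)$ is a pair,
homogeneous under $G_{\aff}$. The exact sequence
$$
0 \lto \cT_Y(-\log D\vert_Y) \lto \cT_X(-\log D)\vert_Y \lto
\cO_Y \otimes_{\bC} \fg/\fg_{\aff} \lto 0
$$
shows that $R_X\vert_Y = R_Y \subset Y \times \fg_{\aff}$.

Let $F$ be a component of a general fibre of $R_Y \to f(R_Y)$, viewed
as a subvariety of $Y$. We set
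$$
r(Y) := \dim(F), \qquad \kappa_f(\cL\vert_Y) := \kappa(\cL\vert_F),
$$
and we let $K(\cL)$ be the image of $G_{\cL}$ in $A$.

\begin{remark}
In \cite{Bri09}, one writes $\cL = (\alpha^*\cM)(\Delta)$, where the
divisor $\Delta$ is stable under the connected centre $C$ of $G$, and
$K(\cL)$ is defined as $\{a \in A ~\vert~ a^*\cM \cong \cM\}$. This is
the same group. Indeed, $G = C\,G_{\aff}$ by
\cite[Lem.~1.1.1]{Bri07}. Morphisms from $G_{\aff}$ to abelian
varieties are constant, so $G_{\aff}$ lies in $G_{\cL}$ and maps
trivially to $A$. If $g \in C$ has image $a \in A$, then
$g^*\cL \cong (\alpha^* a^*\cM)(\Delta)$. Since
$\alpha_*\cO_X = \cO_A$, it follows that $g \in G_{\cL}$ exactly when
$a^*\cM \cong \cM$. We shall not need the existence of such a
decomposition.
\end{remark}

\begin{proposition}\label{prop:alb}
We have
$\delta(\cL) \leq r(Y) - \kappa_f(\cL\vert_Y) + \dim K(\cL)$.
\end{proposition}

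\begin{proof}
Put $\cN := p^*\cL \otimes \cO_P(1)$ and $P_Y := p^{-1}(Y)$. The
variety $P_Y$ has dimension $d - q$, and $F$ is a component of a
general fibre of $P_Y \to \bar f(P_Y)$. The two parts of Lemma
\ref{lem:nef} and the inequality $\kappa \leq \nu$ give
$$
\nu(\cN\vert_{P_Y}) \geq \nu(\cL\vert_F) + \dim \bar f(P_Y)
\geq \kappa_f(\cL\vert_Y) + d - q - r(Y).
$$

The group $G$ acts on $P$ through its action on $X$ and its adjoint
representation. The Albanese morphism of $P$ is $\alpha \circ p$, with
fibre $P_Y$. Although $P$ need not contain a dense orbit, that
assumption served in Proposition \ref{prop:contr} only to make
$G \to A$ surjective, which holds here. Moreover, $\cO_P(1)$ is
$G$-linearised and $p^*$ is injective on Picard groups, so that
$G_{\cN} = G_{\cL}$. Since $G/G_{\cL}$ maps onto $A/K(\cL)$, we obtain
$$
\nu(\cN) \geq \nu(\cN\vert_{P_Y}) + q - \dim K(\cL).
$$
It remains to add the two inequalities and use (\ref{eqn:nu}).
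\end{proof}

\section{Vanishing theorems}

\subsection{Forms with poles along the whole boundary}

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a homogeneous pair, and $\cL$ a nef invertible sheaf on
$X$. Then
$H^i\big(X, \cL^{-1} \otimes \Omega_X^j(\log D)\big) = 0$
for all $i < j - \delta(\cL)$.
\end{theorem}

\begin{proof}
Put $V := \fg^* \oplus \bC$ and $\cQ := \cR_X^{\vee} \oplus \cO_X$, a
locally free sheaf of rank $e := d - n + 1$. Dualising
(\ref{eqn:exa}) gives an exact sequence
\begin{equation}\label{eqn:dual}
0 \lto \Omega_X^1(\log D) \lto \cO_X \otimes_{\bC} V \lto \cQ \lto 0.
\end{equation}
Hence $\det \cQ \cong \omega_X^{-1}(-D)$, and
$$
\omega_P \cong p^*(\omega_X \otimes \det \cQ) \otimes \cO_P(-e)
\cong p^*\cO_X(-D) \otimes \cO_P(-e).
$$
For $k \geq 0$ we have $Rp_*\cO_P(k) = S^k\cQ$, and therefore
$$
H^i\big(X, \cL(-D) \otimes S^k\cQ\big) \cong
H^i\big(P, \omega_P \otimes p^*\cL \otimes \cO_P(k + e)\big).
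$$
By (\ref{eqn:kv}) and (\ref{eqn:nu}), these groups vanish for
$i > \delta(\cL)$.

For each $m \geq 0$, the Koszul complex of (\ref{eqn:dual}) is an
exact sequence
$$
0 \to \Omega_X^m(\log D) \to \cO_X \otimes_{\bC} \wedge^m V \to
\cQ \otimes_{\bC} \wedge^{m-1} V \to \cdots \to S^m\cQ \to 0.
$$
After tensoring with $\cL(-D)$, we get a right resolution of length
$m$ by sheaves with no cohomology in degrees above $\delta(\cL)$.
Consequently,
$$
H^i\big(X, \cL(-D) \otimes \Omega_X^m(\log D)\big) = 0 \qquad
\big(i > m + \delta(\cL)\big).
$$
Finally, the wedge product pairs $\Omega_X^j(\log D)$ and
$\Omega_X^{n-j}(\log D)$ perfectly into $\omega_X(D)$. So the group in
the statement is Serre dual to
$H^{n-i}\big(X, \cL(-D) \otimes \Omega_X^{n-j}(\log D)\big)$, which is
zero when $n - i > n - j + \delta(\cL)$.
\end{proof}

Together with Proposition \ref{prop:alb} and the ample case of
Proposition \ref{prop:rank}, this proves the main theorem of
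\cite{Bri09}:

\begin{theorem}[Brion]\label{thm:brion}
Let $(X,D)$ be homogeneous under a faithful action of $G$, and let
$\cL$ be a nef invertible sheaf on $X$. Then
$H^i\big(X, \cL^{-1} \otimes \Omega_X^j(\log D)\big) = 0$ whenever
$$
i < j - r(Y) + \kappa_f(\cL\vert_Y) - \dim K(\cL).
$$
If $\cL$ is ample, this group is zero whenever $i < j$.
\end{theorem}

\subsection{Forms with fewer poles}

\begin{theorem}[Brion]\label{thm:dol}
Let $(X,D)$ be a homogeneous pair of irregularity $q$ and rank $r$,
let $D'$ be a divisor with $0 \leq D' \leq D$, and let $\cL$ be a nef
invertible sheaf on $X$. Put $b := 0$ if $\cL$ is ample, and
$b := q + r$ otherwise. Then
$$
H^i\big(X, \cL^{-1} \otimes \Omega_X^j(\log D')\big) = 0
\qquad (i < j - b).
$$
In particular, $H^i(X, \cL \otimes \Omega_X^j) = 0$ for $i > j + b$.
\end{theorem}

\begin{proof}
Choose $G$ acting faithfully, so that (\ref{eqn:q}) holds. Keeping $G$
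and $b$ fixed, we prove the first assertion for all pairs of rank at
most $r$ that are homogeneous under $G$, faithfully or not, and all
nef (resp.~ample) $\cL$. We use induction on $\dim(X)$, and then on
the number of components of $D - D'$.

The case $D' = D$ follows from Theorem \ref{thm:main} and Proposition
\ref{prop:rank}. Otherwise, let $E$ be a component of $D - D'$. The
pair $\big(E,(D - E)\vert_E\big)$ has rank less than $r$. It is
homogeneous under $G$, since its logarithmic tangent sheaf is a
quotient of $\cT_X(-\log D)\vert_E$. Tensor the residue sequence (see
\cite[2.3]{EV92})
$$
0 \lto \Omega_X^j(\log D') \lto \Omega_X^j\big(\log (D' + E)\big)
\lto \Omega_E^{j-1}(\log D'\vert_E) \lto 0
$$
with $\cL^{-1}$. For $i < j - b$, the induction hypotheses say that
$H^{i-1}$ of the third term and $H^i$ of the second term vanish. So
$H^i$ of the first term vanishes too.

The last assertion is the Serre dual of the case $D' = 0$.
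\end{proof}

We end with two complements on the constants, neither of which was
used above.

\begin{remarks}
(i) By the projective bundle formula, a class $\gamma$ on $P$ is
non-zero if and only if $p_*(\gamma h^m) \neq 0$ for some $m \geq 0$.
With (\ref{eqn:segre}), this gives an expression for the defect which
does not involve $G$:
$$
\delta(\cL) = n - \max\big\{ a + k ~\vert~
c_1(\cL)^a \, c_k\big(\cT_X(-\log D)\big) \neq 0 \big\}.
$$

\smallskip

\noindent
(ii) In \cite[Thm.~2.3.1]{Bri09}, $r(Y)$ is evaluated as
$\rk(G_{\aff}) - \rk(H)$, where $H$ is the isotropy group of a point
$x_0 \in Y$ outside $D$. To substitute that value in Theorem
\ref{thm:brion}, one only needs the inequality
$r(Y) \leq \rk(G_{\aff}) - \rk(H)$. This also follows from Proposition
\ref{prop:rank}, after passing to the fixed points of a torus as Brion
does.

We may assume that $X = Y$ and $G = G_{\aff}$. Note that
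$r(X) = d - \dim \bar f(P) = \delta(\cO_X)$. Let $S$ be a maximal
torus of $H$, and $X'$ the component of $X^S$ through $x_0$. Locally,
$S$ acts linearly in coordinates adapted to $D$. So taking
$S$-invariants in (\ref{eqn:exa}) along $X'$ shows that
$(X',D\vert_{X'})$ is a pair, homogeneous under the centraliser $G^S$.
If a point of $X'$ lies on $m$ boundary components, then its isotropy
group in $G^S/S$ maps onto a torus of dimension $m$ (see
\cite[Prop.~2.1.2]{Bri07}). Thus, Proposition \ref{prop:rank} gives
$$
r(X') \leq \rk(X') \leq \rk(G) - \rk(H).
$$
For very general $\xi \in \fh^S$, the semisimple part of $\xi$ is
tangent to $S$ and to no smaller torus, so every zero of $\xi$ is
fixed by $S$. Near $(x_0,\xi)$, the fibre of $f$ then has the same
points as that of $R_{X'} \to \fg^S$. The latter has dimension $r(X')$
there, as $G^S \cdot x_0$ is open in $X'$. Semicontinuity of fibre
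dimension now yields $r(X) \leq r(X')$.
\end{remarks}

\end{document}
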